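\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.2cm,bottom=3.2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,linktoc=page]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\omu}{\overline{\mu}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(A\arabic{assumption})}
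\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bf Gibbs conditioning on Kolmogorov balls:\\ the sharp size of independent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Condition an i.i.d.\ sample of size $n$ on the rare event that its empirical measure lies in a convex set. How many of its coordinates remain asymptotically independent? For finitely many regular constraints the answer is $o(n)$, whereas the general results for infinitely many constraints give $o(\sqrt n)$. We solve this problem for balls in the Kolmogorov distance. Blocks of size $o(n^{5/6})$ are asymptotically independent under a mere qualification condition. When the constraint is saturated on intervals in a non-degenerate way, these blocks are asymptotically i.i.d.\ samples of the entropic projection, and blocks of size $k\gg n^{5/6}$ are asymptotically singular with respect to every i.i.d.\ law. The main tool is an entropy inequality valid for all polymatroidal constraints, in which the factor $k/n$ of Csisz\'ar's inequality becomes $k(k-1)/(n(n-1))$. This factor is optimal.
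\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $X_1,\dots,X_n$ be independent with law $\nu$, let $L_n$ be their empirical measure, and let $\A$ be a convex set of probability measures that does not contain $\nu$. We write
\[
P_{n,k}:=\text{law of $(X_1,\dots,X_k)$ given $\{L_n\in\A\}$}.
\]
Under mild assumptions and for fixed $k$, $P_{n,k}$ converges to $\omu^{\otimes k}$, where the \emph{entropic projection} $\omu$ minimises the relative entropy $H(\cdot|\nu)$ on $\A$. This is the Gibbs conditioning principle. The \emph{block size problem} asks how fast $k$ may grow with $n$. In statistical mechanics, this is the size of the largest subsystem for which ensembles are equivalent.

For a single moment constraint, Diaconis and Freedman \cite{DF88} showed that the right condition is $k=o(n)$. Dembo and Zeitouni \cite{DZ96} obtained the same sharp condition for finitely many constraints, under regularity assumptions. For infinitely many constraints, the available tool is Csisz\'ar's inequality \cite{Csi84},
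\begin{equation}\label{eq:csiszar}
H(P_{n,k}|\omu^{\otimes k})\le \frac kn\,R_n,\qquad\text{where}\quad R_n:=-\log\P(L_n\in\A)-n\inf_{\mu\in\A}H(\mu|\nu).
\end{equation}
It is the starting point of \cite{DZ96,DK98,CG07}. Assumptions of central limit type give $R_n=O(\sqrt n)$, hence blocks of size $o(\sqrt n)$. Dembo and Kuelbs \cite{DK98} reach larger blocks when the boundary of $\A$ is smooth enough at the dominating point.

The simplest infinite-dimensional constraint without such smoothness is the Kolmogorov ball
\begin{equation}\label{eq:ball}
\A=\big\{\mu\in\ps(\R):\ \|F_\mu-G\|_\infty\le\delta\big\},
\end{equation}
where $G$ is a distribution function and $F_\mu$ is that of $\mu$. It is the acceptance region of the Kolmogorov--Smirnov test, and $\omu$ typically saturates a continuum of its constraints. To our knowledge, the block size has not been determined for this set, nor for any other set with a continuum of saturated inequality constraints. We show that it is $n^{5/6}$.

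\subsection{A quadratic entropy inequality}

For the ball \eqref{eq:ball}, $R_n$ turns out to be of order $n^{1/3}$. Therefore \eqref{eq:csiszar} cannot go beyond $k=n^{2/3}$, and a different inequality is needed. For an exchangeable law $P$ on $E^n$ with marginals $P_k$, let
\[
T_k(P):=H(P_k|P_1^{\otimes k}).
\]
We prove in Theorem \ref{thm:poly} that
\begin{equation}\label{eq:introquad}
T_k(P)\le\frac{k(k-1)}{n(n-1)}\,T_n(P)
\end{equation}
whenever $P$ is a product measure conditioned on a polymatroidal event. This class contains Kolmogorov balls, integer-valued submodular constraints, and $W_\infty$-balls around $n$-point configurations in any metric space.

Rates of order $(k/n)^2$ are known for sampling without replacement \cite{Sta78}, for mean-field diffusions \cite{Lac23} and for permutation mixtures \cite{HN24}. Inequality \eqref{eq:introquad} involves no constant and no weak interaction assumption. It rests on a spectral property of Lorentzian polynomials \cite{BH20}, which was obtained for matroids in \cite{AOV21}. The idea of comparing pair correlations before and after conditioning on a coordinate also underlies the trickle-down theorem \cite{Opp18}. We carry out the comparison for entropies, with an auxiliary measure of the kind used in \cite{ZY97}.

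\subsection{The exponent \texorpdfstring{$5/6$}{5/6}}

Under a non-degeneracy assumption on the saturated constraints, Theorem \ref{thm:sharp} states that, for large $n$ and every $2\le k\le n$,
\[
c\,\frac{k^2}{n^{5/3}}\le H(P_{n,k}|\omu^{\otimes k})\le C\,\frac{k^2}{n^{5/3}}+C\,\frac{k(\log n)^{24}}{n}.
\]
It also shows that $P_{n,k}$ is at total variation distance at least $1-Cn^{5/6}/k$ from every i.i.d.\ law.

The exponent has a simple explanation. Where the constraint is saturated, the Lagrange multiplier pushes the empirical process against the boundary of the ball. As for area-tilted walks \cite{HV04,FS05,ISV15}, counts then fluctuate on the scale $n^{1/3}$, and about $n^{1/3}$ modes of the empirical process are frozen. In a block of size $k$, each frozen mode loses a fraction $k/n$ of its variance. This loss can be detected as soon as $(k/n)^2n^{1/3}\gg1$.

\subsection{Outline}

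Section \ref{s:abstract} states the entropy inequality, and Section \ref{s:kolm} states the results on Kolmogorov balls. They are proved in Sections \ref{s:pfabs} and \ref{s:pfkolm} respectively. Appendix \ref{app:bridges} contains three lemmas on constrained bridges.

\subsection{Notations}

\begin{itemize}
\item $\ps(E)$ is the set of probability measures on a measurable space $E$, and $d_{\mathrm{TV}}(\mu,\mu'):=\sup_B|\mu(B)-\mu'(B)|$.
\item $H(\mu|\nu):=\int\log\frac{\dd\mu}{\dd\nu}\,\dd\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. Conditional mutual information is written $I(\cdot\,;\cdot\,|\,\cdot)$.
\item For $x\in E^n$ and $B\subset E$, $N_x(B):=\#\{i:x_i\in B\}$. The canonical basis of $\Z^m$ is $(e_a)_{a\le m}$.
\item The constants $c,C>0$ may change from line to line. They depend on $\nu$ and $\A$, but never on $n$ or $k$.
\item A quantity is \emph{negligible} if it is $O(n^{-p})$ for every $p$, uniformly in the other variables involved. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.
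\end{itemize}

\section{Abstract setting and entropy inequality}\label{s:abstract}

\subsection{Exchangeable laws of negative type}

Let $n\ge2$, and let $P$ be an exchangeable law on $E^n$. For every $\mu\in\ps(E)$,
\begin{equation}\label{eq:chain}
H(P_k|\mu^{\otimes k})=T_k(P)+k\,H(P_1|\mu).
\end{equation}
Thus $T_k(P)$ is the smallest relative entropy of $P_k$ with respect to an i.i.d.\ law.

\begin{definition}[Negative type]
Let $E$ be finite. An exchangeable law $P$ on $E^n$ is of \emph{negative type} if
\[
\Cov_P\big(f(X_1),f(X_2)\,\big|\,X_3,\dots,X_{j+2}\big)\le0\quad\text{a.s.}
\]
for every $f:E\to\R$ and every $0\le j\le n-2$.
\end{definition}

\begin{theorem}[Monotonicity of conditional information]\label{thm:neg}
If $P$ is of negative type, then $I_j:=I(X_1;X_2\,|\,X_3,\dots,X_{j+2})$ is non-decreasing in $j\in\{0,\dots,n-2\}$. Consequently, for $2\le k\le n$,
\begin{equation}\label{eq:quad}
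\frac{k(k-1)}2\,T_2(P)\le T_k(P)\le\frac{k(k-1)}{n(n-1)}\,T_n(P).
\end{equation}
\end{theorem}

\subsection{Polymatroidal constraints}

From now on, $E$ is any measurable space. A set $J\subset\{\alpha\in\N^m:\sum_a\alpha_a=n\}$ is \emph{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_a>\beta_a$, there is an index $b$ such that $\alpha_b<\beta_b$ and $\alpha-e_a+e_b\in J$.

\begin{definition}[Polymatroidal event]
A subset of $E^n$ is \emph{elementary} if it is of the form $\{x:(N_x(B_1),\dots,N_x(B_m))\in J\}$, for a finite measurable partition $(B_a)_{a\le m}$ of $E$ and an M-convex set $J$. It is \emph{polymatroidal} if it is the intersection of a non-increasing sequence of elementary sets.
\end{definition}

\begin{theorem}[Quadratic entropy inequality]\label{thm:poly}
Let $\nu\in\ps(E)$, and let $\C\subset E^n$ be polymatroidal with $\nu^{\otimes n}(\C)>0$. Then $P=\nu^{\otimes n}(\cdot\,|\,\C)$ satisfies \eqref{eq:quad}.
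\end{theorem}

\begin{lemma}[Examples]\label{lem:ex}
The following events are polymatroidal.
\begin{enumerate}[(i)]
\item $\{L_n\in\A\}$, for the ball \eqref{eq:ball}.
\item $\{x:\forall B\in\mathcal B,\ N_x(B)\le \varrho(B)\}$, where $\mathcal B$ is a countable family of measurable sets that is closed under finite unions and intersections, and $\varrho:\mathcal B\to\Z$ is submodular.
\item The set of $x$ such that $\max_i d(x_i,y_{\sigma(i)})\le\delta$ for some permutation $\sigma$, where $y_1,\dots,y_n$ are given points of a metric space $(E,d)$.
\end{enumerate}
\end{lemma}

\begin{rem}[Optimality]
Let $\nu$ be uniform on $m$ points, and condition the $X_i$ to be distinct. This event is elementary, and $T_k=-\sum_{i<k}\log(1-i/m)\sim k(k-1)/(2m)$ as $m\to\infty$. Hence both factors in \eqref{eq:quad} are optimal, for all $k$ and $n$.
\end{rem}

\begin{rem}[General convex constraints]
Convexity alone does not imply \eqref{eq:quad}. Let $\nu$ be uniform on $\{1,\dots,m\}\times\{1,\dots,n\}$, and impose that $L_n(\{(a,b)\})$ does not depend on $b$. All the $X_i$ then share their first component, so that $T_k/T_n\to(k-1)/(n-1)$ as $m\to\infty$.
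\end{rem}

\section{Application to Kolmogorov balls}\label{s:kolm}

We fix $\nu\in\ps(\R)$, a distribution function $G$ and $\delta>0$, and we define $\A$ by \eqref{eq:ball}.

\subsection{A general upper bound}

\begin{assumption}[Qualification]\label{ass:qual}
Some $\tilde\mu\in\ps(\R)$ satisfies $H(\tilde\mu|\nu)<\infty$ and $\|F_{\tilde\mu}-G\|_\infty<\delta$.
\end{assumption}

\begin{theorem}[Independence of blocks of size $o(n^{5/6})$]\label{thm:upper}
Under \ref{ass:qual}, for every large enough $n$ and every $1\le k\le n$,
\[
R_n\le Cn^{1/3}\qquad\text{and}\qquad H\big(P_{n,k}\,\big|\,P_{n,1}^{\otimes k}\big)\le C\,\frac{k^2}{n^{5/3}}.
\]
\end{theorem}

No regularity of $\nu$ or $G$ is required here.

\subsection{The sharp threshold}

The problem is invariant under increasing changes of variable. We state our second assumption in the variable that makes $\omu$ uniform on $[0,1]$. Setting $b_\pm(x):=\delta\pm(G(x)-x)$, the constraint reads
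\[
\forall x\in[0,1],\qquad -b_-(x)\le F_\mu(x)-x\le b_+(x).
\]

\begin{assumption}[Regular contact]\label{ass:reg}
$G$ is the distribution function of an atomless law on $[0,1]$, $b_\pm\ge0$, and $\nu(\dd x)=e^{-V(x)}\dd x$ on $[0,1]$ for a continuous function $V$. Moreover, with $K_\pm:=\{b_\pm=0\}$ and $K:=K_+\cup K_-$:
\begin{enumerate}[(i)]
\item $K$ is a non-empty finite union of closed intervals of positive length contained in $(0,1)$;
\item $V$ is locally constant outside $K$, and its restriction to each interval of $K$ is $C^2$, with $V'>0$ on $K_+$ and $V'<0$ on $K_-$;
\item $b_\pm(x)\ge c\,\dist(x,K)^2$ for every $x\in[0,1]$.
\end{enumerate}
\end{assumption}

This is a strict form of the optimality conditions, with Lagrange multiplier $V'(x)\,\dd x$. Indeed, if $\omu$ is the Lebesgue measure on $[0,1]$ and $\mu\in\A$ is supported in $[0,1]$, an integration by parts gives
\[
H(\mu|\nu)=H(\mu|\omu)+H(\omu|\nu)-\int_0^1\big(F_\mu(x)-x\big)V'(x)\,\dd x\ \ge\ H(\mu|\omu)+H(\omu|\nu),
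\]
so that $\omu$ is the entropic projection of $\nu$ on $\A$.

\begin{theorem}[Sharp block size]\label{thm:sharp}
Under \ref{ass:qual}-\ref{ass:reg}, the following holds for every large enough $n$ and every $2\le k\le n$.
\begin{enumerate}
\item\label{it:ent} $c\,k^2n^{-5/3}\le H(P_{n,k}|P_{n,1}^{\otimes k})\le C\,k^2n^{-5/3}$.
\item\label{it:one} $H(P_{n,1}|\omu)\le C(\log n)^{24}/n$.
\item\label{it:tv} $d_{\mathrm{TV}}(P_{n,k},\mu^{\otimes k})\ge1-Cn^{5/6}/k$ for every $\mu\in\ps(\R)$.
\end{enumerate}
In particular, by \eqref{eq:chain},
\[
H(P_{n,k}|\omu^{\otimes k})\xrightarrow[n\to\infty]{}0\qquad\text{if and only if}\qquad k=o(n^{5/6}).
\]
\end{theorem}

We do not identify the limit of these distances when $k/n^{5/6}$ converges to a positive number.

\subsection{An example: monotone likelihood ratio}

Let $\nu$ and $G$ have positive $C^2$ densities $f$ and $g$ on $[0,1]$, and assume that $q:=g/f$ satisfies $q'>0$. Then Theorem \ref{thm:sharp} applies to \emph{every} ball that does not contain $\nu$, that is, to every $0<\delta<\|F_\nu-G\|_\infty$.

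Indeed, \ref{ass:qual} holds with $\tilde\mu=g\,\dd x$. Let $x_0$ solve $q(x_0)=1$. The function $qF_\nu-G$ is increasing and vanishes at $0$. The function $1-G-q(1-F_\nu)$ is decreasing and vanishes at $1$. Both equal $\|F_\nu-G\|_\infty$ at $x_0$, so they take the value $\delta$ at some points $x_1\in(0,x_0)$ and $x_2\in(x_0,1)$ respectively. Let $\omu$ have density $q(x_1\vee x\wedge x_2)$ with respect to $\nu$; this is a censored likelihood ratio, as in \cite{Hub65}. Then $0\le F_{\omu}-G\le\delta$. The upper bound is attained exactly on $[x_1,x_2]$, and the gap grows quadratically outside this interval. Thus \ref{ass:reg} holds after the change of variable $F_{\omu}$.

\section{Proofs of the results of Section \ref{s:abstract}}\label{s:pfabs}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
\emph{\textbf{Step 1.} Three variables.}
Let $(X,Y,Z)$ be exchangeable with values in a finite set, and assume that $\Cov(f(X),f(Y))\le0$ for every $f$. We claim that $I(X;Y)\le I(X;Y|Z)$.

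Let $p_1$ and $p_2$ be the laws of $X$ and $(X,Y)$. We may assume that $p_1>0$. The symmetric matrix
\[
M(a,b):=\frac{p_2(a,b)}{\sqrt{p_1(a)p_1(b)}}
\]
has the eigenvector $\sqrt{p_1}$, with eigenvalue $1$. The covariance assumption says exactly that its other eigenvalues are non-positive. Hence $\Tr M^3\le1$.

Consider the probability measure $q(a,b):=\sum_z p_2(a,z)p_2(b,z)/p_1(z)$. It is the average over $Z$ of the product of the conditional laws of $X$ and $Y$. Joint convexity of the relative entropy gives $H(p_2|q)\le I(X;Y|Z)$. On the other hand, Jensen's inequality gives
\[
I(X;Y)-H(p_2|q)=\sum_{a,b}p_2(a,b)\log\frac{q(a,b)}{p_1(a)p_1(b)}\le\log\sum_{a,b}\frac{p_2(a,b)\,q(a,b)}{p_1(a)p_1(b)}=\log\Tr M^3\le0.
\]
This proves the claim.

\medskip
\noindent\emph{\textbf{Step 2.} Summation.}
For $j\le n-3$, we apply the claim to three coordinates, conditionally on $j$ other ones. Averaging yields $I_j\le I_{j+1}$. By the chain rule and exchangeability,
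\[
T_{i+1}-T_i=I(X_{i+1};X_1,\dots,X_i)=i\,\overline I_i,\qquad\text{where}\quad\overline I_i:=\frac{I_0+\dots+I_{i-1}}{i}.
\]
Since $T_1=0$, the ratio $T_k/\binom k2$ is the average of $\overline I_1,\dots,\overline I_{k-1}$ with weights $1,\dots,k-1$. The sequence $(\overline I_i)$ is non-decreasing, so this ratio is non-decreasing in $k$. This gives \eqref{eq:quad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We use the following result of Br\"and\'en and Huh \cite[Theorems 2.16 and 3.10]{BH20}. If $J$ is M-convex, then $f_J(w):=\sum_{\beta\in J}w^\beta/\beta!$ is a Lorentzian polynomial. In particular, for every non-zero partial derivative $\partial^\alpha f_J$ of degree at least $2$, the Hessian of $\partial^\alpha f_J$ has exactly one positive eigenvalue at each point of $(0,\infty)^m$.

Assume first that $\C$ is elementary. We may assume that $w_a:=\nu(B_a)>0$ for every $a$, since imposing $\beta_a=0$ preserves M-convexity. The density of $P_k$ with respect to $\nu^{\otimes k}$ only depends on the labels of the cells that contain the coordinates. Hence $T_k(P)$ is unchanged if each $X_i$ is replaced by its label. Given $j$ labels with count vector $\alpha$, the probability that two other labels equal $a$ and $b$ is proportional to
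\[
w_aw_b\,\partial_a\partial_b\partial^\alpha f_J(w).
\]
The corresponding matrix $M$ of the previous proof is congruent to a principal submatrix of the Hessian of $\partial^\alpha f_J$. Thus $1$ is its only positive eigenvalue, counted with multiplicity. The law of the labels is therefore of negative type, and Theorem \ref{thm:neg} applies.

In general, let $\C^{(l)}\downarrow\C$ be elementary, with conditioned laws $P^{(l)}$. The densities of $P^{(l)}_k$ with respect to $\nu^{\otimes k}$ are bounded by $1/\nu^{\otimes n}(\C)$, and they converge pointwise to that of $P_k$. By \eqref{eq:chain} with $\mu=\nu$ and dominated convergence, $T_k(P^{(l)})\to T_k(P)$ for every $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ex}]
These are standard examples of M-convex sets. We recall the arguments. By monotone approximation it suffices to consider finitely many constraints; in (i) we use the constraints at rational points. Let $\alpha,\beta$ be admissible count vectors with $\alpha_a>\beta_a$.

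(i) The constraints are upper and lower bounds on partial sums. Set $D_s:=\sum_{i\le s}(\alpha_i-\beta_i)$, so that $D_a>D_{a-1}$. If $D_a>0$, let $b$ be the first index after $a$ with $D_b\le0$. Otherwise $D_{a-1}<0$, and we let $b$ be the last index before $a$ with $D_{b-1}\ge0$. In both cases $\alpha_b<\beta_b$, and each partial sum of $\alpha-e_a+e_b$ lies between those of $\alpha$ and $\beta$.

(ii) We take $\mathcal B$ finite, and we use the atoms that it generates as cells. Call $B\in\mathcal B$ tight if $\alpha(B)=\varrho(B)$. By submodularity, a union of tight sets is tight. Let $U$ be the union of the tight sets that do not contain the cell $a$. Then $\beta(U)\le\alpha(U)$, so some cell $b$ outside $U$ satisfies $\alpha_b<\beta_b$. No tight set contains $b$ without containing $a$, so $\alpha-e_a+e_b$ is admissible.

(iii) By Hall's theorem this is a case of (ii). Here $\mathcal B$ is the algebra generated by the $n$ closed balls of radius $\delta$ around the $y_i$, and $\varrho(B)$ is the number of these balls that meet $B$.
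\end{proof}

\section{Proofs of the results of Section \ref{s:kolm}}\label{s:pfkolm}

Throughout this section and the appendix, $n$ is large, and we use the scales
\[
r:=n^{1/3},\qquad\ell:=\lceil n^{2/3}\rceil,\qquad\omega:=\lceil(\log n)^2\rceil,\qquad\Lambda:=\omega^4\ell.
\]
We shall use the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \cite{Mas90}: the counting function of $M$ i.i.d.\ real points deviates from its mean by more than $z$ in the supremum norm with probability at most $2e^{-2z^2/M}$.

\subsection{Proof of Theorem \ref{thm:upper}}

Let $\varepsilon:=n^{-2/3}$, $\sigma:=\delta-\|F_{\tilde\mu}-G\|_\infty$ and $\overline H:=\inf_\A H(\cdot|\nu)$.

\medskip
\noindent\emph{\textbf{Step 1.} A small ball estimate.}
For an i.i.d.\ sample from any $\mu\in\ps(\R)$,
\begin{equation}\label{eq:small}
\P\big(\|F_{L_n}-F_\mu\|_\infty\le\varepsilon\big)\ge e^{-Cr}.
\end{equation}
This is classical, and we recall the argument. By the quantile transform we may take $\mu$ uniform. Let $\Pi$ be a rate one Poisson process and $Y(t):=t-\Pi(t)$. The probability in \eqref{eq:small} is at least $\P(\sup_{[0,n]}|Y|\le r,\ Y(n)=0)$. Cut $[0,n-\lceil r\rceil]$ into $\lfloor r\rfloor$ equal intervals. By Donsker's theorem, on each of them and from any starting point in $[-r/2,r/2]$, $Y$ stays in $[-r,r]$ and ends in $[-r/2,r/2]$ with probability at least $c$. We then bring $Y$ to $0$ by prescribing $0$, $1$ or $2$ points in each of the last $\lceil r\rceil$ unit intervals. Each prescription has probability at least $1/(2e)$.

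\medskip
\noindent\emph{\textbf{Step 2.} Change of measure.}
We identify $G$ with the measure that it defines. Choose a finite family $\mathcal H$ of lower half-lines, open or closed and including $\emptyset$ and $\R$, such that every $(-\infty,x]$ lies between two of them whose $G$-masses differ by at most $\varepsilon$. Let $\mu'$ minimise $H(\cdot|\nu)$ under the constraints
\[
\forall B\in\mathcal H,\qquad|\mu(B)-G(B)|\le\delta-2\varepsilon.
\]
For $\mu\in\A$, the measure $(1-2\varepsilon/\sigma)\mu+(2\varepsilon/\sigma)\tilde\mu$ is admissible. By convexity, $H(\mu'|\nu)\le\overline H+C\varepsilon$.

There are finitely many constraints, and $\tilde\mu$ satisfies them with a margin of at least $\sigma/2$. Hence there are Lagrange multipliers $\lambda_B\in\R$ such that $\dd\mu'/\dd\nu$ is proportional to $\exp(-\sum_B\lambda_B\1_B)$. The minimum of the Lagrangian is $H(\mu'|\nu)\ge0$. Evaluating the Lagrangian at $\tilde\mu$ therefore gives $\sum_B|\lambda_B|\le2H(\tilde\mu|\nu)/\sigma$.

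On the event $\{\|F_{L_n}-F_{\mu'}\|_\infty\le\varepsilon\}$, we thus have $L_n\in\A$ and $\int\log\frac{\dd\mu'}{\dd\nu}\,\dd L_n\le H(\mu'|\nu)+C\varepsilon$. Applying \eqref{eq:small} to $\mu'$,
\[
\nu^{\otimes n}(L_n\in\A)\ge\exp\big(-n\overline H-Cn\varepsilon-Cr\big).
\]
Since $n\varepsilon=r$, this proves that $R_n\le Cr$.

\medskip
\noindent\emph{\textbf{Step 3.} Conclusion.}
The measure $P_{n,1}$ is the conditional mean of $L_n$, so it belongs to $\A$. By \eqref{eq:chain},
\[
T_n(P_{n,n})=-\log\nu^{\otimes n}(L_n\in\A)-nH(P_{n,1}|\nu)\le R_n.
\]
Theorem \ref{thm:poly} and Lemma \ref{lem:ex} conclude the proof.\qed

\subsection{The conditioned empirical process}\label{ss:process}

We now assume \ref{ass:qual}-\ref{ass:reg}, and $\P$, $\E$ refer to the conditioned sample. For $t\in[0,n]$, we set
\[
S(t):=t-\#\{i:nX_i\le t\},\qquad h(t):=\E[S(t)],\qquad\theta(t):=\frac1nV'\Big(\frac tn\Big),
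\]
together with $\K_\pm:=nK_\pm$ and $\K:=nK$. Note that $S(t)\in t+\Z$ and $|S|\le n$. Integrating by parts, $\sum_iV(X_i)=nH(\omu|\nu)+\int_0^n\theta S\,\dd t$. Therefore
\begin{equation}\label{eq:density}
\frac{\dd P_{n,n}}{\dd\omu^{\otimes n}}=\exp\Big(R_n-\int_0^n\theta S\,\dd t\Big)\,\1\big\{\forall t,\ -nb_+(t/n)\le S(t)\le nb_-(t/n)\big\}\le e^{R_n},
\end{equation}
where we used that $\theta S\ge0$ on the indicated event. By Theorem \ref{thm:upper} and the DKW inequality, there is $z_*=Cn^{2/3}$ such that
\begin{equation}\label{eq:apriori}
\|S\|_\infty\le z_*\qquad\text{w.o.p.}
\end{equation}

By \eqref{eq:density}, given its values outside $(a,b)$, the path $S$ on $[a,b]$ is a \emph{bridge} in the sense of Appendix \ref{app:bridges}, with tilt $\theta$, floor $-nb_+(\cdot/n)$ and ceiling $nb_-(\cdot/n)$. We combine this property with monotone comparisons, a method familiar from Gibbsian line ensembles \cite{CH14,CIW19}.

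The reflection $x\mapsto1-x$ exchanges $K_+$ and $K_-$ and changes the sign of $S$. It thus suffices to study $S$ near a component $[t_1,t_2]$ of $\K_+$, on which the floor is $0$ and $c/n\le\theta\le C/n$. We fix $\eta\in(0,\delta/8)$ such that $[t_1-\eta n,t_2+\eta n]$ is contained in $[0,n]$, meets no other component of $\K$, and has ceiling at least $\delta n$. Paths increase at speed at most $1$. Hence, on a subinterval of length at most $2\eta n$, a bridge starting below $\delta n/2$ cannot reach the ceiling. We ignore the ceiling in this situation.

\begin{lemma}[Size of the fluctuations]\label{lem:size}
With overwhelming probability, $|S|\le C\omega^2r$ on $\K$, and $|S|\le C\omega^4r$ within distance $3\Lambda$ of $\K$. Moreover, $\E[S(t)^2]\le Cr^2$ whenever $[t-\Lambda,t+\Lambda]\subset\K$.
\end{lemma}

\begin{proof}
\emph{\textbf{Step 1.} On the contact set.}
Let $L:=\omega\ell$ and $z_0:=B\omega^2r$, for a large constant $B$. For $z\in[z_0,z_*]$, let $\mathcal G_z$ be the event that $\|S\|_\infty\le z_*$ and $S\le z$ on $[t_1,t_2]$.

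Fix $s\in[t_1,t_2]$. If $[s-L,s+L]\subset[t_1,t_2]$, we set $[a,b]:=[s-L,s+L]$. If $s-L<t_1$, we set $[a,b]:=[t_1-\eta n,s+L]$. The case $s+L>t_2$ is symmetric to the latter. We condition on $S$ outside $(a,b)$, assuming that $S(a)$ and $S(b)$ satisfy the bounds that define $\mathcal G_z$. By Lemma \ref{lem:mono}, the path increases stochastically if we raise each endpoint lying in $[t_1,t_2]$ to a height in $[z,z+1)$, and the other endpoint, if any, to a height in $[z_*,z_*+1)$.

Consider the free bridge with these raised endpoints. In the notation of Lemma \ref{lem:free}, its affine part satisfies
\[
\mathsf a\ge z,\qquad\mathsf a(s)\le z+1+Cz_*L/n\le z+C\omega r.
\]
The tilt vanishes outside $[b-2L,b]$, and $\Gamma(t,s')\le b-s'$. Hence $\mathsf d\le CL^2/n\le C\omega^2r$. For $s'\in[s,s+L/2]$ we have $\Gamma(s,s')\ge L/4$, so that $\mathsf d(s)\ge c\omega^2r$. Let $D:=\dist(t,[t_1,t_2])$. By \eqref{eq:fluct}, w.o.p.\ the free bridge satisfies
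\[
S(s)\le z-c\omega^2r,\qquad\text{and}\qquad S(t)\ge z-C\omega^2r-\sqrt{\omega(3L+D)}\quad\text{for all }t\in[a,b].
\]
For $B$ large, this lower bound is non-negative when $D\le L$. When $D\ge L$, we have $\sqrt{\omega(3L+D)}\le2\omega^{-1}D^2/n$, so the lower bound exceeds the floor by \ref{ass:reg}-(iii). The free bridge thus respects the floor w.o.p., and conditioning on this event changes probabilities by a negligible amount.

It follows that $\P(\mathcal G_z\cap\{S(s)>z-c\omega^2r\})$ is negligible. A union bound over $s\in(t_1+\N)\cap[t_1,t_2]$ shows that $\P(\mathcal G_z\setminus\mathcal G_{z-c\omega^2r+1})$ is negligible, uniformly in $z$. We start from \eqref{eq:apriori} and iterate at most $n$ times. This gives $0\le S\le z_0$ on $[t_1,t_2]$, w.o.p.

\medskip
\noindent\emph{\textbf{Step 2.} Near the contact set.}
We resample $S$ on $[t_1-\eta n,t_1]$, where $\theta=0$, assuming that $|S(t_1-\eta n)|\le z_*$ and $0\le S(t_1)\le z_0$. For a lower bound we remove the floor. For an upper bound we raise the endpoints to heights in $[z_*,z_*+1)$ and $[z_0,z_0+1)$; the free bridge then respects the floor w.o.p., as in Step 1. In both cases, Lemma \ref{lem:free} shows that w.o.p.\ the absolute value of the free bridge on $[t_1-3\Lambda,t_1]$ is at most
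\[
z_0+1+Cz_*\Lambda/n+2\sqrt{\omega\Lambda}\le C\omega^4r.
\]
The same argument applies to the right of $t_2$.

\medskip
\noindent\emph{\textbf{Step 3.} Second moment.}
We apply Lemma \ref{lem:conf}-(i) on $[t-\Lambda,t+\Lambda]$ with $\rho=B\omega^2$. By Step 1, the event on which its assumption on the endpoints fails has a negligible contribution.
\end{proof}

\begin{lemma}[Flatness of the mean]\label{lem:flat}
If $[t-\Lambda,t+1+\Lambda]\subset\K$, then $|h(t+1)-h(t)|\le C\omega^8r/n$.
\end{lemma}

\begin{proof}
We work in $\K_+$. By \ref{ass:reg}-(ii), there is $\gamma=C/n$ such that $(1-\gamma)\theta(s+1)\le\theta(s)$ on $W:=[t-\Lambda,t+\Lambda]$. Let $\tilde S$ be independent of $S$, with the law of $S$ reweighted by $\exp(\gamma\int_{W+1}\theta S\,\dd s)$. This exponent always belongs to $[0,1]$. By Lemma \ref{lem:size}, it is at most $C\omega^6/n$ w.o.p. Hence $\tilde S\le C\omega^2r$ on $\K_+$ w.o.p., and
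\begin{equation}\label{eq:tilde}
\big|\E[\tilde S(t+1)]-h(t+1)\big|\le C\omega^8r/n.
\end{equation}
On $W$, the path $S':=\tilde S(\cdot+1)$ is conditionally a bridge with the same floor and ceiling as $S$, and with a smaller tilt.

Cut $W$ into $2\omega$ intervals of length $\omega^3\ell$, and condition on $S$ and $S'$ at their endpoints. With overwhelming probability, all these values are at most $C\omega^2r$. The pieces of $S$ and $S'$ are conditionally independent. By Lemma \ref{lem:conf}, there is a constant $B'$ such that $S\le B'r\le S'$ at each midpoint with conditional probability at least $c$. Since $(1-c)^\omega$ is negligible, w.o.p.\ there is a midpoint with $S\le S'$ on each side of $t$.

On this event, let $a$ be the leftmost such midpoint and $b$ the rightmost one. The event that $(a,b)$ takes a given value only depends on the paths outside the interval $(a,b)$. Conditionally on these outer paths, Lemma \ref{lem:mono} shows that $S'(t)$ dominates $S(t)$. Hence $h(t)\le\E[\tilde S(t+1)]$, up to a negligible error. Together with \eqref{eq:tilde}, this bounds $h(t)-h(t+1)$ from above. Exchanging the roles of $t$ and $t+1$ gives the other bound.
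\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}-\ref{it:one}]
Let $u$ be the intensity of the points $nX_i$ on $[0,n]$. With $\varphi(u):=u\log u-u+1$,
\[
nH(P_{n,1}|\omu)=\int_0^n\varphi(u)\,\dd t,\qquad\text{and}\qquad\int_a^bu\,\dd t=b-a-h(b)+h(a).
\]
By \eqref{eq:density}, $u\le e^{Cr}$. Using $\varphi(v)\le(v-1)^2$ and $\varphi'=\log$, we obtain
\begin{equation}\label{eq:phi}
\forall v\in[0,2],\qquad\varphi(u)\le2(v-1)^2+Cr\,|u-v|.
\end{equation}
It thus suffices to find $v:[0,n]\to[0,2]$ such that $\int|u-v|$ is negligible and $\int(v-1)^2\le C\omega^{12}$.

\medskip
\noindent\emph{\textbf{Step 1.} Far from the contact set.}
Let $[a,b]$ be a component of $\{t:\dist(t,\K)\ge\Lambda\}$. It has length at least $cn$, and $\theta$ vanishes on it. By Lemma \ref{lem:size} and since $S(0)=S(n)=0$, w.o.p.\ $|S(a)|$ and $|S(b)|$ are at most $C\omega^4r$. For such endpoints, Lemma \ref{lem:free} shows that w.o.p.\ the free bridge satisfies
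\[
|S(t)|\le C\omega^4r+\sqrt{2\omega D}\le C\omega^{-4}D^2/n,\qquad\text{where }D:=\dist(t,\K)\ge\Lambda.
\]
By \ref{ass:reg}-(iii), it then respects both the floor and the ceiling. Its points have the constant intensity $1+(S(a)-S(b))/(b-a)$. On $[a,b]$, we can therefore take for $v$ a constant such that $|v-1|\le C\omega^4r/n$. The total contribution of these intervals to $\int(v-1)^2$ is $o(1)$.

\medskip
\noindent\emph{\textbf{Step 2.} On and near the contact set.}
Let $t$ be an integer with $\dist(t,\K_+)\le\Lambda+1$, and let $U:=[t-\Lambda,t+1+\Lambda]$. Let $v_t$ be the intensity on $U$ of the points, counted only on the event that $|S|\le z_*$ at both ends of $U$. By \eqref{eq:apriori}, $\int_U|u-v_t|$ is negligible.

On this event, and given $S$ outside $U$, the points in $U$ are i.i.d.\ with density proportional to $e^{-V(s/n)}$, conditioned on the floor constraint alone. Moving a point to the right preserves this constraint. Hence $s\mapsto v_t(s)e^{V(s/n)}$ is non-decreasing on $U$. As $V$ is Lipschitz, for $s\in[t,t+1]$ and $1\le j\le\Lambda$,
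\[
\frac{e^{-Cj/n}}{j}\int_{t-j}^tv_t\ \le\ v_t(s)\ \le\ \frac{e^{Cj/n}}{j}\int_{t+1}^{t+1+j}v_t.
\]
Consequently,
\[
|v_t(s)-1|\le\frac{Cj}{n}+\frac Cj\Big(|h(t)-h(t-j)|+|h(t+1+j)-h(t+1)|\Big).
\]
We set $v:=v_t$ on the part of $[t,t+1)$ that was not covered in Step 1.

If $[t-1-\Lambda,t+2+\Lambda]\subset\K_+$, we take $j=1$, and Lemma \ref{lem:flat} gives $|v-1|\le C\omega^8r/n$. The total contribution of these $t$ to $\int(v-1)^2$ is $o(1)$. There remain at most $C\Lambda$ values of $t$. For those we take $j=\Lambda$, and Lemma \ref{lem:size} gives $|v-1|\le C\omega^4/r$. Their contribution is at most $C\Lambda\omega^8/r^2\le C\omega^{12}$. The neighbourhood of $\K_-$ is handled by reflection.
\end{proof}

The two lower bounds use the same test function. Fix a closed interval $U$ of length $\alpha>0$ in the interior of $K$. Split it into $m\ge8$ intervals $U_1,\dots,U_m$ of equal length, and set
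\[
g(x,y):=\sum_{j=1}^m\1_{U_j}(x)\1_{U_j}(y)-\frac1m\1_U(x)\1_U(y).
\]
For $\mu\in\ps(\R)$, we write $p_j:=\mu(U_j)$, $\overline p:=\mu(U)/m$ and $D_\mu:=\sum_j(p_j-\overline p)^2$. Then $|g|\le1$, and
\begin{equation}\label{eq:giid}
\int g\,\dd\mu^{\otimes2}=D_\mu\ge0,\qquad\int g^2\,\dd\mu^{\otimes2}\le\sum_jp_j^2+\frac1{m^2}\le D_\mu+\frac2m.
\end{equation}
For the conditioned sample, let $N_j$ be the number of points in $U_j$, $N:=\sum_jN_j$, and $\Delta:=\sum_j(N_j-N/m)^2$. Then
\begin{equation}\label{eq:gsum}
\sum_{i\ne i'}g(X_i,X_{i'})=\Delta-N\Big(1-\frac1m\Big).
\end{equation}
Up to their sign, $N_j-\alpha n/m$ and $N-\alpha n$ are increments of $S$. Lemma \ref{lem:size} thus yields
\begin{equation}\label{eq:rigid}
\E[\Delta]\le\sum_j\E\big[(N_j-\alpha n/m)^2\big]\le Cmr^2,\qquad\E\big[(N-\alpha n)^2\big]\le Cr^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}-\ref{it:ent}]
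The upper bound is part of Theorem \ref{thm:upper}. For the lower bound, take $m:=\lfloor c_0r\rfloor$ with $c_0$ small. By \eqref{eq:gsum}-\eqref{eq:rigid}, $\int g\,\dd P_{n,2}\le-\alpha/(2n)$. By Jensen's inequality, $D_{P_{n,1}}\le\E[\Delta]/n^2\le1/m$. For $\tau\in(0,1]$, the variational formula for entropy, the bound $e^{-x}\le1-x+x^2$ on $[-1,1]$ and \eqref{eq:giid} give
\[
H(P_{n,2}|P_{n,1}^{\otimes2})\ge-\tau\int g\,\dd P_{n,2}-\log\int e^{-\tau g}\,\dd P_{n,1}^{\otimes2}\ge\frac{\tau\alpha}{2n}-\frac{3\tau^2}m.
\]
With $\tau:=\alpha m/(12n)$, the right-hand side is at least $cn^{-5/3}$. The first inequality in \eqref{eq:quad} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}-\ref{it:tv}]
We may assume that $k\ge n^{5/6}$. Let $\rho:=k/(2n)$ and $m:=\lceil\sqrt r/\rho\rceil$, so that $8\le m\le\sqrt n$. Let $\xi_1,\dots,\xi_n$ be independent Bernoulli variables with parameter $\rho$, independent of the sample, and set
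\[
W:=\sum_{i\ne i'}\xi_i\xi_{i'}\,g(X_i,X_{i'}).
\]
We have $\sum_i\xi_i\le k$ except with probability at most $2/k$. By exchangeability, the law of $W$ on this event is the image of the law of $(X_1,\dots,X_k)$ under a fixed kernel. It therefore suffices to show that the event $\{W\le-\alpha\rho^2n/4\}$ has probability at most $Cn^{5/6}/k$ under $\mu^{\otimes n}$, and at least $1-Cn^{5/6}/k$ under $P_{n,n}$.

\medskip
\noindent\emph{\textbf{Step 1.} Independent sample.}
Under $\mu^{\otimes n}$, $W$ is a U-statistic of the i.i.d.\ pairs $(\xi_i,X_i)$, with mean $n(n-1)\rho^2D_\mu$. The variance formula for U-statistics gives
\begin{align*}
\Var W&\le2n^2\rho^2\int g^2\,\dd\mu^{\otimes2}+4n^3\rho^3\sum_jp_j(p_j-\overline p)^2\\
&\le2n^2\rho^2\Big(D_\mu+\frac2m\Big)+4n^3\rho^3\Big(\frac{D_\mu}m+D_\mu^{3/2}\Big).
\end{align*}
The mean exceeds the threshold by at least $c\rho^2(n+n^2D_\mu)$. By Chebyshev's inequality, the probability of our event is at most
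\[
C\Big(\frac1{\rho^2n}+\frac1{\rho^2m}+\frac1{\rho m}+\frac1{\rho\sqrt n}\Big)\le\frac C{\rho^2m}.
\]

\medskip
\noindent\emph{\textbf{Step 2.} Conditioned sample.}
By \eqref{eq:rigid}, we have $\Delta\le\alpha n/8$ and $N\ge3\alpha n/4$, except with probability at most $Cm/r$. Fix such a sample. By \eqref{eq:gsum}, the conditional mean of $W$ is at most $-\alpha\rho^2n/2$. Its conditional variance is at most
\begin{multline*}
2\rho^2\sum_{i\ne i'}g(X_i,X_{i'})^2+4\rho^3\sum_i\Big(\sum_{i'\ne i}g(X_i,X_{i'})\Big)^2\\
\le2\rho^2\Big(\Delta+\frac{2n^2}m\Big)+8\rho^3\Big(\Big(\frac nm+\sqrt\Delta\Big)\Delta+n\Big)\le\frac{C\rho^2n^2}m.
\end{multline*}
Our event thus fails with probability at most $Cm/r+C/(\rho^2m)$.

\medskip
Finally, both $m/r$ and $1/(\rho^2m)$ are at most $C/(\rho\sqrt r)\le Cn^{5/6}/k$.
\end{proof}

\appendix

\section{Constrained bridges}\label{app:bridges}

Let $a<b$, $x\in a+\Z$ and $y\in b+\Z$ be such that $M:=b-a+x-y\ge0$, and let $\theta$ be a bounded measurable function on $[a,b]$. The \emph{free bridge} from $x$ to $y$ with \emph{tilt} $\theta$ is
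\[
S(t):=x+(t-a)-\#\{i\le M:Y_i\le t\},\qquad t\in[a,b],
\]
where the $Y_i$ are i.i.d.\ with density proportional to $\exp(-\int_a^t\theta)$ on $[a,b]$. A \emph{bridge} is a free bridge conditioned to stay between two functions, its \emph{floor} and its \emph{ceiling}. These functions may be infinite, and the conditioning event is assumed to have positive probability.

\begin{lemma}[Monotonicity]\label{lem:mono}
A bridge increases stochastically when its endpoints, its floor and its ceiling are raised and its tilt is lowered.
\end{lemma}

\begin{proof}
Let $S$ be the original bridge and $S'$ the modified one. Set $N(t):=t-S(t)$ and $N'(t):=t-S'(t)$. For each integer $i$ with $N'(a)<i\le N(b)$, let $\tau_i$ be the time at which $N$ reaches $i$, with $\tau_i:=a$ if $i\le N(a)$. Define $\tau'_i$ likewise, with $\tau'_i:=b$ if $i>N'(b)$. If $\tau\le\tau'$ coordinatewise, then $S\le S'$.

Each floor or ceiling constraint bounds individual coordinates. Hence, with respect to the product of the measures $\dd t+\delta_a+\delta_b$, the vector $\tau$ has a density $p$ proportional to $\1\{t\text{ is non-decreasing}\}\prod_i\phi_i(t_i)$. Here $\phi_i$ is either the indicator of an endpoint, or $\exp(-\int_a^t\theta)$ times the indicator of an interval whose ends are non-decreasing functions of the floor and the ceiling. The same holds for the density $p'$ of $\tau'$, with functions $\phi_i'$. The assumptions give $\phi_i(s)\phi'_i(t)\le\phi_i(s\wedge t)\phi'_i(s\vee t)$ for every $i$. Thus $p(s)p'(t)\le p(s\wedge t)p'(s\vee t)$ for all vectors $s,t$. By \cite[Theorem 2.2]{KR80}, this inequality implies that $\tau'$ dominates $\tau$ stochastically.
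\end{proof}

\begin{lemma}[Free bridges]\label{lem:free}
Assume that $\ell\le b-a\le n$, $|x-y|\le(b-a)/2$ and $0\le\theta\le C/n$. The mean of the free bridge is $\mathsf a-\mathsf d$, where $\mathsf a$ is the affine function joining its endpoints, and
\[
c\int_a^b\Gamma(t,s)\theta(s)\,\dd s\le\mathsf d(t)\le C\int_a^b\Gamma(t,s)\theta(s)\,\dd s,\qquad\Gamma(t,s):=\frac{(t\wedge s-a)(b-t\vee s)}{b-a}.
\]
Moreover, w.o.p.,
\begin{equation}\label{eq:fluct}
\forall t\in[a,b],\qquad|S(t)-\mathsf a(t)+\mathsf d(t)|\le\sqrt{\omega\big(\ell+\dist(t,\{a,b\})\big)}.
\end{equation}
\end{lemma}

\begin{proof}
The intensity $w$ of the points takes its values in $[c,C]$, and $w'=-\theta w$. The mean of $S$ has derivative $1-w$, hence second derivative $\theta w$. Since $\Gamma$ is the Green function of $[a,b]$, the first claim follows. Next, $S(t)$ is a constant minus a binomial variable whose variance is at most $C\dist(t,\{a,b\})$. By Bernstein's inequality, its deviation exceeds half of the right-hand side of \eqref{eq:fluct} with probability at most $2e^{-c\omega}$. We take a union bound over a grid of mesh at most $1$, and we interpolate using the monotonicity of $t-S(t)$.
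\end{proof}

\begin{lemma}[Confinement]\label{lem:conf}
Consider a bridge with floor $0$, no ceiling, and tilt $c/n\le\theta\le C/n$.
\begin{enumerate}[(i)]
\item There is a constant $C_1$ such that, if $\rho\ge1$, $\max(x,y)\le\rho r$ and $\dist(t,\{a,b\})\ge C_1\rho\ell$, then $\E[e^{S(t)/r}]\le C_1$.
\item For every $B>0$ there is $c_B>0$ such that, for large $n$, $\P(S(t)\ge Br)\ge c_B$ whenever $\dist(t,\{a,b\})\ge\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\kappa$ be a large constant, and let $s_-<s<s_+$ be points of $[a,b]$ with both gaps in $[\kappa\ell,2\kappa\ell]$. We condition on $S(s_\pm)$, and we set $z:=\max(S(s_-),S(s_+),Br)$. By Lemma \ref{lem:mono}, we may raise both endpoints to heights in $[z,z+1)$. The corresponding free bridge has at most $5\kappa\ell$ points. By Lemma \ref{lem:free}, its mean is at least $z-C\kappa^2r$ everywhere, and at most $z+1-c\kappa^2r$ at $s$. If $B=B(\kappa)$ is large, the DKW inequality shows that it stays non-negative with probability at least $1/2$. Hoeffding's lemma then gives
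\[
\E\big[e^{S(s)/r}\,\big|\,S(s_\pm)\big]\le2e^{1+\kappa-c\kappa^2}e^{z/r}\le\frac14\big(e^{S(s_-)/r}+e^{S(s_+)/r}+e^B\big),
\]
provided that $\kappa$ is large enough.

Choose a grid $a=s_0<\dots<s_J=b$ that contains $t$, with gaps in $[\kappa\ell,2\kappa\ell]$. The finite numbers $E_i:=\E[e^{S(s_i)/r}]$ satisfy $E_0,E_J\le e^\rho$, and $4E_i\le E_{i-1}+E_{i+1}+e^B$ for $0<i<J$. By the discrete maximum principle,
\[
E_i\le\tfrac12e^B+e^\rho\big(2^{-i}+2^{-(J-i)}\big).
\]
At the index of $t$, both $i$ and $J-i$ are at least $C_1\rho/(2\kappa)$. This proves (i) for $C_1$ large.

(ii) We condition on $S(t\pm\ell)$. By Lemma \ref{lem:mono}, we may lower both values to the fractional part of $t$ and remove the floor. Then $S(t)\ge\ell-Z$, where $Z$ is binomial with parameters $2\ell$ and $\frac12+O(\ell/n)$. The variable $\ell-Z$ has mean $O(r)$ and standard deviation of order $r$, so the central limit theorem concludes the proof.
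\end{proof}

\end{document}
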